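\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsmath,amsthm,mathtools,geometry,hyperref}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\IR}{\mathbb{R}}
\DeclareMathOperator{\IE}{\mathbb{E}}
\DeclareMathOperator{\IP}{\mathbb{P}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Sep}{Sep}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Id}{\mathrm{Id}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\skal}{\langle}{\rangle}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\numberwithin{equation}{section}

\begin{document}
\title[Spectral independence and concentration]{Spectral independence and the failure of sub-Gaussian concentration}
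\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that spectral independence does not imply sub-Gaussian concentration. For every $\epsilon>0$ we construct measures on $\{0,1\}^n$ which are spectrally independent under all external fields, with a constant depending on $\epsilon$ only, and which give mass at least $1/4$ to each of two sets at Hamming distance $n^{1-\epsilon}$. Hence the variance bound $n^{2-c(\beta)}$ of Eldan and Shamir for $\beta$-semi-log-concave measures cannot be replaced by any fixed power below $n^2$. Modified log-Sobolev inequalities and the convex distance inequality fail in this class by almost a factor of $n$.

On general product spaces, we prove that Lipschitz functions of $\eta$-spectrally independent variables have fluctuations of order at most $n^{(1+\eta)/(2+\eta)}$. This exponent is optimal as $\eta$ decreases to any positive integer, and the exponent $1/2$ fails for every $\eta>0$.
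\end{abstract}

\maketitle

\section{Introduction}\label{section:Introduction}
If $X_1,\ldots,X_n$ are independent and $f$ is $1$-Lipschitz with respect to the Hamming distance $d_H$, the bounded differences inequality states that
\begin{equation}\label{eqn:subG}
\IP\big(f(X)-\IE f(X)\ge t\big)\le \exp\Big(-\frac{t^2}{2\rho n}\Big)
\end{equation}
with $\rho=1/4$. A basic problem is to decide which forms of weak dependence preserve \eqref{eqn:subG} with a constant $\rho$ not depending on $n$. One sufficient condition is a modified logarithmic Sobolev inequality (mLSI). Sambale and Sinulis \cite{SS19} use mLSIs to derive two-level concentration inequalities and, in several models, Talagrand's convex distance inequality. However, an mLSI is a statement about all functions, and one would like to deduce it from bounds on pair correlations.

The most successful condition of this kind is \emph{spectral independence}, introduced in \cite{ALO20} and extended to larger alphabets in \cite{CGSV21}. We use its variance formulation. Let $\mu$ be the law of $X=(X_1,\ldots,X_n)$ on a product of Polish spaces. We call $\mu$ \emph{$\eta$-spectrally independent} if for every $F\subseteq[n]$, almost every $x_{F^c}$ and all square-integrable functions $\phi_i$
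\begin{equation}\label{eqn:SI}
\Var\Big(\sum_{i\in F}\phi_i(X_i)\,\Big|\,x_{F^c}\Big)\le(1+\eta)\sum_{i\in F}\Var\big(\phi_i(X_i)\mid x_{F^c}\big).
\end{equation}
On $\{0,1\}^n$ there is a stronger notion. Writing $\mu_w(x)\propto e^{\skal{w,x}}\mu(x)$, we say that $\mu$ is $\eta$-spectrally independent \emph{under all external fields} if
\begin{equation}\label{eqn:allfields}
\Cov(\mu_w)\preceq(1+\eta)\diag\Cov(\mu_w)\qquad\text{for all }w\in\IR^n.
\end{equation}
This implies \eqref{eqn:SI}, since conditional measures are limits of the $\mu_w$.

For spin systems with bounded degree and bounded marginals, spectral independence yields a dimension-free mLSI \cite{CLV21}. For the hardcore and Ising models in the uniqueness regime, \eqref{eqn:subG} holds without a degree bound \cite{AJKPV21}. It also holds for strongly Rayleigh and homogeneous strongly log-concave measures \cite{PP14,HS23,CGM21,AP21}. Moreover, \eqref{eqn:allfields} by itself implies dimension-free inequalities for the entropy \cite{AJKPV22,CE22}.

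As for concentration without further structure, the best result we know of is due to Eldan and Shamir \cite{ES22}. They call a measure on the cube \emph{$\beta$-semi-log-concave} if $\Cov(\mu_w)\preceq\beta\,\Id$ for all $w$ (in $\pm1$ coordinates), which follows from \eqref{eqn:allfields} with $\beta=1+\eta$. For such measures, $\beta\ge1$ and $1$-Lipschitz $f$, they prove
\begin{equation}\label{eqn:ES}
\Var_\mu(f)\le C\beta\, n^{2-c/\beta}.
\end{equation}
This leaves open whether the true order is $n$, as it is in all the models above. We show that it is not.

Lower bounds will be stated in terms of the \emph{separation distance}
\[
\Sep(\mu)\coloneqq\max\{d_H(A,B):\mu(A)\ge1/4,\ \mu(B)\ge1/4\}.
\]
For an optimal pair $A,B$, the $1$-Lipschitz (and universally measurable) function $f=d_H(\cdot,A)$ satisfies $\Var_\mu(f)\ge\Sep(\mu)^2/16$.

\subsection{The hypercube}
Our main result is the following.

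\begin{theorem}\label{theorem:cube}
For every $\epsilon\in(0,1/2)$ there is an $\eta<\infty$ such that for all sufficiently large $n$ there exists a fully supported probability measure $\mu$ on $\{0,1\}^n$ with the following properties:
\begin{enumerate}
\item $\mu$ is $\eta$-spectrally independent under all external fields,
\item $\abs{\mu(x_i=1\mid x_{i^c})-1/2}\le\epsilon$ for all $i$ and $x$,
\item $\Sep(\mu)\ge n^{1-\epsilon}$.
\end{enumerate}
\end{theorem}

Thus there is no $\alpha<2$ such that $\Var_\mu(f)\le C(\beta)n^\alpha$ holds for all $\beta$-semi-log-concave measures, whatever the function $C(\beta)$. The exponent in \eqref{eqn:ES} has to tend to the trivial value $2$ as $\beta\to\infty$. By contrast, \eqref{eqn:allfields} bounds the Hessian of the log-Laplace transform, so that all \emph{linear} functions are sub-Gaussian under $\mu$ with a dimension-free constant.

The measure consists of many blocks, which are independent given a hidden parameter $z\in[-1,1]$. This parameter changes the probability that a block is exactly balanced, and so the number of balanced blocks has large fluctuations. An external field may make the mean of a block sensitive to $z$. We design the blocks so that any such field also makes the likelihood of $z$ log-concave to a corresponding degree. The two effects then cancel in the covariance matrix. Studying a spin system through a log-concave mixing measure is a known device, see \cite{BB19}, where it is used to prove a log-Sobolev inequality.

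\subsection{General product spaces}
Next we ask how much concentration survives. The following bound needs no external fields and no assumption on the marginals or the state spaces.

\begin{theorem}\label{theorem:upper}
Let $\mu$ be $\eta$-spectrally independent, $\eta\ge0$, and let $f$ be measurable and $1$-Lipschitz. Then
\begin{equation}\label{eqn:upper}
\sqrt{\Var_\mu(f)}\le 2n^{\frac{1+\eta}{2+\eta}}+\eta+1,
\end{equation}
and for all $t\ge8(\eta+1)$
\begin{equation}\label{eqn:tail}
\mu\big(\abs{f-\IE_\mu f}\ge t\big)\le4\exp\Big(-\frac{t}{4\sqrt n}\Big(\frac{t}{8n}\Big)^{\eta/2}\Big).
\end{equation}
\end{theorem}

The proof applies the local-to-global theorem of Alev and Lau \cite{AL20} after a suitable number of coordinates has been erased. Although this looks wasteful, it gives the right exponent.

\begin{theorem}\label{theorem:lower}
For all sufficiently large $n$ (depending on $\eta$) the following holds.
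\begin{enumerate}
\item If $m\ge1$ is an integer and $\eta>m$, there is an $\eta$-spectrally independent measure $\mu$ on a product of $n$ Polish spaces with
\[
\Sep(\mu)\ge c(m,\eta)\,\frac{n^{\frac{1+m}{2+m}}}{\log n}.
\]
\item If $0<\eta\le1/2$, there is an $\eta$-spectrally independent measure $\mu$ on a product of $n$ Polish spaces with
\[
\Sep(\mu)\ge n^{\frac12+\frac{c\eta}{\log(1/\eta)}},
\]
where $c>0$ is an absolute constant.
\end{enumerate}
\end{theorem}

To compare the two theorems, let $\kappa(\eta)$ be the infimum of all $\kappa$ such that $1$-Lipschitz functions have standard deviation $O(n^\kappa)$, uniformly over $\eta$-spectrally independent measures. Then
\[
\lim_{\eta\downarrow m}\kappa(\eta)=\frac{1+m}{2+m}\qquad(m=1,2,\ldots),
\]
and for $0<\eta\le1/2$
\[
\frac12+\frac{c\eta}{\log(1/\eta)}\le\kappa(\eta)\le\frac12+\frac\eta4.
\]
In particular, unlike Dobrushin's condition, spectral independence on general spaces does not give \eqref{eqn:subG} however small the constant is.

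Some quantitative questions remain open. We do not determine $\kappa$ between the integers. The state spaces in Theorem \ref{theorem:lower} are continuous and grow with $n$, and we do not know whether \eqref{eqn:allfields} with a small $\eta$ implies \eqref{eqn:subG} on the cube. Nor do we know the best dependence of $\eta$ on $\epsilon$ in Theorem \ref{theorem:cube}. By Theorem \ref{theorem:upper} one needs $\eta\ge1/\epsilon-2$, and our constant is much larger.

\subsection{Outline}
Section \ref{section:Applications} collects consequences for functional inequalities, for the convex distance and for Rayleigh measures. All proofs are given in Section \ref{section:proofs}. The proofs of the three theorems can be read independently of each other.

\section{Applications}\label{section:Applications}

\subsection{Modified log-Sobolev inequalities}
As in \cite{BG99,SS19}, a \emph{difference operator} assigns to a function $f$ a function $\Gamma(f)\ge0$ such that $\Gamma(af+b)=a\Gamma(f)$ for $a\ge0$, $b\in\IR$. A measure $\mu$ satisfies a $\Gamma\mathrm{-mLSI}(\rho)$ if
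\[
\Ent_\mu(e^f)\le\frac\rho2\IE_\mu\Gamma(f)^2e^f
\]
for all $f$. Call $\Gamma$ \emph{normalized} if $\Gamma(f)^2\le n$ whenever $f$ is $1$-Lipschitz. An example is the operator of the Glauber dynamics,
\[
\abs{\mathfrak df}(x)^2=\sum_{i=1}^n\int\big(f(x)-f(x_{i^c},x_i')\big)^2d\mu(x_i'\mid x_{i^c}).
\]
More generally, one may take $\Gamma(f)(x)^2=\sum_yq(x,y)(f(x)-f(y))^2$ for any jump rates with $\sum_yq(x,y)d_H(x,y)^2\le n$. For strongly Rayleigh measures, a dimension-free mLSI is obtained in \cite{HS23} by adapting the rates to the measure. No such choice is possible under \eqref{eqn:allfields}.

\begin{corollary}\label{corollary:mLSI}
Let $\mu$ be as in Theorem \ref{theorem:cube}. If $\mu$ satisfies a $\Gamma\mathrm{-mLSI}(\rho)$ for some normalized difference operator $\Gamma$, then $\rho\ge n^{1-2\epsilon}/12$.
\end{corollary}

Approximate tensorization of entropy implies a $\mathfrak d\mathrm{-mLSI}$ with the same constant \cite[Section 2.4]{SS19}, so its constant obeys the same lower bound.

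\subsection{Convex distance}
Talagrand's convex distance is
\[
d_T(x,A)=\sup_{\abs\alpha_2=1}\inf_{y\in A}\sum_{i:\,x_i\ne y_i}\abs{\alpha_i}.
\]
The inequality
\begin{equation}\label{eqn:convex}
\mu(A)\IE_\mu\exp\big(d_T(\cdot,A)^2/\rho\big)\le1\qquad\text{for all }A
\end{equation}
holds with an absolute constant $\rho$ for product measures \cite{Tal95}, for slices of the cube (see \cite{SS19}) and for independent bits conditioned on their sum \cite{AP21}. On the cube, all of these measures satisfy \eqref{eqn:allfields} with $\eta=1$.

\begin{corollary}\label{corollary:convex}
If the measure of Theorem \ref{theorem:cube} satisfies \eqref{eqn:convex}, then $\rho\ge n^{1-2\epsilon}/3$.
\end{corollary}

\subsection{Rayleigh measures}
A measure $\mu$ on $\{0,1\}^n$ is \emph{Rayleigh} if any two distinct coordinates are non-positively correlated under every $\mu_w$. The main application of \eqref{eqn:ES} in \cite{ES22} is the bound $\Var_\mu(f)\le Cn^{2-c}$ for this class, with a small absolute constant $c$. Theorem \ref{theorem:upper} improves it as follows.

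\begin{corollary}\label{corollary:Rayleigh}
If $\mu$ is Rayleigh and $f$ is $1$-Lipschitz, then $\Var_\mu(f)\le16n^{4/3}$.
\end{corollary}

\section{Proofs and auxiliary results}\label{section:proofs}
We will repeatedly use the following consequence of the Brascamp--Lieb inequality \cite{BL76}. If a probability measure has density $e^{-V}$ on an interval or on a Euclidean space, and $V''\succeq a\,\Id$ for some $a>0$, then
\begin{equation}\label{eqn:BL}
\Var(h)\le a^{-1}\IE\abs{\nabla h}^2.
\end{equation}

We first prepare the proof of Theorem \ref{theorem:cube}. Fix an integer $K>24/\epsilon$. Until the end of that proof, $C$ and $c$ denote positive constants which depend on $K$ only.

Let $\chi:\IR\to[0,1]$ be smooth, equal to $1$ on $[-2,2]$ and supported in $[-3,3]$. With $\Delta h(s)=h(s+1)-h(s)$, define for $\lambda\ge K$
\[
\Phi_\lambda(s)\coloneqq\chi(s/\lambda)\frac{s^K}{K!},\qquad u_\lambda\coloneqq\Delta^K\Phi_\lambda.
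\]
Since $\Delta^Ks^K=K!$ and $\abs{\Delta^K\Phi_\lambda}\le\sup\abs{\Phi_\lambda^{(K)}}$, we have
\begin{equation}\label{eqn:plateau}
u_\lambda=1\text{ on }[-\lambda,\lambda],\qquad u_\lambda=0\text{ outside }[-4\lambda,4\lambda],\qquad\abs{u_\lambda}\le C.
\end{equation}

Let $d$ be even, and let $\nu$ be a product measure on $\{0,1\}^d$ with means $p_i\in(0,1)$. Put
\[
S\coloneqq\sum_{i=1}^dx_i-\frac d2,\qquad\sigma^2\coloneqq\Var_\nu(S),\qquad t\coloneqq\abs{\IE_\nu S}+\sigma.
\]
In the next two lemmas, $\xi=\sum_i\theta_i(x_i-p_i)$ is any centered linear function with $\IE_\nu\xi^2\le1$. The first lemma says that under $\nu$, the function $u_\lambda(S)$ acts like $1$ if $\lambda\gg t$ and like $0$ if $\lambda\ll t$.

\begin{lemma}\label{lemma:scale}
For all $\lambda\ge K$ we have
\begin{align}
\abs{\IE_\nu u_\lambda(S)-1}&\le C\big((1+t)/\lambda\big)^{K/2},\label{eqn:coarse}\\
\abs{\IE_\nu u_\lambda(S)}+\abs{\IE_\nu\xi u_\lambda(S)}&\le C(\lambda/t)^{K/2}.\label{eqn:fine}
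\end{align}
\end{lemma}

\begin{proof}
Rosenthal's inequality gives $\IE_\nu\abs{S-\IE_\nu S}^{2K}\le C(1+\sigma)^{2K}$. In particular $\IE_\nu\abs S^{K/2}\le C(1+t)^{K/2}$, and \eqref{eqn:coarse} follows from \eqref{eqn:plateau} and Markov's inequality.

For \eqref{eqn:fine} we may assume $t\ge16\lambda$. Suppose first that $\sigma\le\sqrt{\lambda t}$. Then $\sigma\le t/4$ and $\abs{\IE_\nu S}\ge3t/4$, so that
\[
\nu(\abs S\le4\lambda)\le\nu(\abs{S-\IE_\nu S}\ge t/2)\le C(\lambda/t)^K.
\]
The claim follows from \eqref{eqn:plateau} and the Cauchy--Schwarz inequality.

Now let $\sigma>\sqrt{\lambda t}$. For $\abs\omega\le\pi$, the Fourier transform $\hat u_\lambda(\omega)=\sum_{s\in\mathbb Z}u_\lambda(s)e^{-\mathrm i\omega s}$ satisfies
\[
\abs{\hat u_\lambda(\omega)}\le\abs{e^{\mathrm i\omega}-1}^K\sum_s\abs{\Phi_\lambda(s)}\le C\abs\omega^K\lambda^{K+1}.
\]
From $\abs{\IE_\nu e^{\mathrm i\omega x_i}}^2=1-4p_i(1-p_i)\sin^2(\omega/2)$ we get $\abs{\IE_\nu e^{\mathrm i\omega S}}\le e^{-\sigma^2\omega^2/5}$. If one coordinate is left out of $S$, this bound holds with an additional factor $2$. Moreover,
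\[
\IE_\nu(x_i-p_i)e^{\mathrm i\omega x_i}=p_i(1-p_i)(e^{\mathrm i\omega}-1),\qquad\sum_i\abs{\theta_i}p_i(1-p_i)\le\sigma,
\]
and hence $\abs{\IE_\nu\xi e^{\mathrm i\omega S}}\le2\sigma\abs\omega e^{-\sigma^2\omega^2/5}$. By Fourier inversion, the left hand side of \eqref{eqn:fine} is at most
\[
C\lambda^{K+1}\int_{\IR}\abs\omega^K(1+\sigma\abs\omega)e^{-\sigma^2\omega^2/5}d\omega\le C(\lambda/\sigma)^{K+1}\le C(\lambda/t)^{K/2}.\qedhere
\]
\end{proof}

Let $\Lambda\ge K$ be an integer, which will be taken large in terms of $K$. We stress that the constants $C,c$ do not depend on $\Lambda$. Set
\[
R\coloneqq\Lambda^{K/8},\qquad a_j\coloneqq R^{-j},\qquad g_j\coloneqq u_{\Lambda^{2j}}(S),
\]
and define for $z\in[-1,1]$ a function on $\{0,1\}^d$ by
\[
\rho_z\coloneqq\prod_{j\ge1}(1+za_jg_j).
\]
Note that $\abs{\rho_z-1}\le C/R$. The \emph{level} of $\nu$ is the least integer $\ell\ge1$ with $t\le\Lambda^{2\ell+1}$. The following lemma is the core of the construction: at every level, the curvature of the log-likelihood dominates the squared sensitivity of the mean, up to a fixed factor.

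\begin{lemma}\label{lemma:block}
Let $\Lambda$ be sufficiently large. If $\nu$ has level $\ell$ and $Q(z)\coloneqq\IE_\nu\rho_z$, then on $[-1,1]$
\[
\abs{Q-1}\le Ca_\ell,\qquad\frac{a_\ell^2}{8R^2}\le-(\log Q)''\le Ca_\ell^2,\qquad\abs[\Big]{\frac{d}{dz}\frac{\IE_\nu\xi\rho_z}{Q(z)}}\le Ca_\ell.
\]
\end{lemma}

\begin{proof}
By \eqref{eqn:plateau}, $g_k=1$ on the support of $g_j$ whenever $k>j$. Telescoping the product therefore gives
\[
\rho_z=1+\sum_{j\ge1}b_j(z)g_j,\qquad b_j(z)\coloneqq za_j\prod_{k>j}(1+za_k),
\]
where $\abs{b_j}+\abs{b_j'}\le Ca_j$ and $\abs{b_j''}\le Ca_ja_{j+1}$.

For $j<\ell$ we have $\Lambda^{2j}/t\le\Lambda^{-(\ell-j)}$, and for $j>\ell$ we have $(1+t)/\Lambda^{2j}\le2\Lambda^{-(j-\ell)}$. As $\Lambda^{K/2}=R^4$, Lemma \ref{lemma:scale} yields
\begin{equation}\label{eqn:levels}
\begin{aligned}
\abs{\IE_\nu g_j}+\abs{\IE_\nu\xi g_j}&\le CR^{-4(\ell-j)}&&(j<\ell),\\
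\abs{\IE_\nu g_j-1}&\le CR^{-4(j-\ell)}&&(j>\ell).
\end{aligned}
\end{equation}
Write $Q=H+D$, where
\begin{align*}
H&\coloneqq1+b_\ell\IE_\nu g_\ell+\sum_{j>\ell}b_j=(1+za_\ell\IE_\nu g_\ell)\prod_{k>\ell}(1+za_k),\\
D&\coloneqq\sum_{j<\ell}b_j\IE_\nu g_j+\sum_{j>\ell}b_j(\IE_\nu g_j-1).
\end{align*}
Using $a_j\le a_\ell R^{\abs{j-\ell}}$ and summing the geometric series, we get from \eqref{eqn:levels}
\[
\abs D+\abs{D'}\le Ca_\ell R^{-3},\qquad\abs{D''}\le Ca_\ell^2R^{-3}.
\]
Furthermore, $\abs{H-1}+\abs{H'}\le Ca_\ell$ and $\abs{H''}\le Ca_\ell^2$. This shows $\abs{Q-1}+\abs{Q'}\le Ca_\ell$. For large $\Lambda$ both $Q$ and $H$ lie in $[1/2,2]$, and the formula $(\log Q)''=Q''/Q-(Q'/Q)^2$ gives
\[
\abs{(\log Q)''-(\log H)''}\le Ca_\ell^2R^{-3}.
\]
Now $H$ is a product of positive affine functions, each of which is log-concave. Keeping only the factor $1+za_{\ell+1}$ for the lower bound, we obtain
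\[
\frac{a_\ell^2}{4R^2}\le-(\log H)''\le Ca_\ell^2.
\]
The second assertion follows once $R\ge8C$.

Finally, let $N(z)\coloneqq\IE_\nu\xi\rho_z=\sum_jb_j(z)\IE_\nu\xi g_j$. By \eqref{eqn:levels} for $j<\ell$ and $\abs{\IE_\nu\xi g_j}\le C$ for $j\ge\ell$, we have $\abs N+\abs{N'}\le Ca_\ell$. Hence $\abs{(N/Q)'}\le Ca_\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:cube}]
Fix $\Lambda$ so large that Lemma \ref{lemma:block} applies and $\abs{\rho_z-1}\le\epsilon/2$. For a large integer $L$ let $d\coloneqq4\Lambda^{4L}$. The uniform measure $\nu_0$ on $\{0,1\}^d$ has $t=\Lambda^{2L}$, and so its level is $L$. Put $Q_0(z)\coloneqq\IE_{\nu_0}\rho_z$ and $M\coloneqq\lfloor cR^{2L}\rfloor$. By Lemma \ref{lemma:block}, we can choose $c$ such that
\begin{equation}\label{eqn:choiceM}
M(\log Q_0)''\ge-1.
\end{equation}
Let $Z$ be a standard normal variable conditioned to lie in $[-1,1]$. Given $Z=z$, sample $M$ independent blocks from the measure $\rho_z\nu_0/Q_0(z)$. We let $\mu$ be the law of the resulting vector in $\{0,1\}^n$, $n=Md$.

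To prove (1), fix $w\in\IR^n$ and tilt the joint law of $(Z,x)$ by $e^{\skal{w,x}}$. Let $\nu_b$ be the product measure obtained by tilting $\nu_0$ with the part of $w$ which belongs to block $b\in[M]$. Denote its level by $\ell_b$, and put $Q_b(z)\coloneqq\IE_{\nu_b}\rho_z$. Under the tilted law and given $Z=z$, the blocks are independent with laws $\rho_z\nu_b/Q_b(z)$. The variable $Z$ now has a density proportional to $e^{-V}$ on $[-1,1]$, where
\[
V(z)=\frac{z^2}2+M\log Q_0(z)-\sum_{b=1}^M\log Q_b(z).
\]
By \eqref{eqn:choiceM} and Lemma \ref{lemma:block},
\begin{equation}\label{eqn:curvature}
V''\ge\frac1{8R^2}\sum_{b=1}^Ma_{\ell_b}^2.
\end{equation}

Consider a linear function $\skal{\theta,x}$, and let $s_b^2$ be the variance under $\nu_b$ of its part in block $b$. By Lemma \ref{lemma:block}, the conditional mean $h(z)\coloneqq\IE(\skal{\theta,x}\mid Z=z)$ satisfies
\[
h'(z)^2\le\Big(C\sum_bs_ba_{\ell_b}\Big)^2\le C\sum_bs_b^2\sum_ba_{\ell_b}^2.
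\]
The last factor cancels against \eqref{eqn:curvature}, so that \eqref{eqn:BL} gives $\Var(h(Z))\le CR^2\sum_bs_b^2$. The densities $\rho_z/Q_b(z)$ lie in $[1/2,2]$. Therefore $\Var(\skal{\theta,x}\mid Z)\le2\sum_bs_b^2$, and for $i$ in block $b$
\[
\Var_{\mu_w}(x_i)\ge\IE\Var(x_i\mid Z)\ge\tfrac12\Var_{\nu_b}(x_i).
\]
Altogether,
\[
\Var_{\mu_w}\skal{\theta,x}\le CR^2\sum_bs_b^2\le CR^2\sum_i\theta_i^2\Var_{\mu_w}(x_i).
\]
This is \eqref{eqn:allfields}, with a constant that does not depend on $L$.

If $x$ and $x'$ differ in one coordinate, they differ in one block only. Thus $\mu(x)/\mu(x')\le(1+\epsilon/2)/(1-\epsilon/2)$, which implies (2).

For (3), let $f$ be the number of blocks with $S=0$. This function is $1$-Lipschitz. Put $p\coloneqq\nu_0(S=0)\ge cd^{-1/2}$. Under the untilted law and given $Z=z$, $f$ is binomial with $M$ trials and success probability
\[
\frac p{Q_0(z)}\prod_{j\ge1}(1+za_j).
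\]
The product is at least $1+1/(3R)$ for $z\ge1/3$ and at most $1-1/(3R)$ for $z\le-1/3$. Each of these two ranges has probability greater than $0.3$. As $L\to\infty$, we have $Q_0\to1$ uniformly, and $Mp\to\infty$ because $M\ge cd^{K/16}$. By Chebyshev's inequality, for large $L$ the sets
\[
A\coloneqq\Big\{f\le Mp\Big(1-\frac1{4R}\Big)\Big\},\qquad B\coloneqq\Big\{f\ge Mp\Big(1+\frac1{4R}\Big)\Big\}
\]
both have measure at least $1/4$. Since $d\le Cn^{16/K}$,
\[
d_H(A,B)\ge\frac{Mp}{2R}\ge\frac cR\,nd^{-3/2}\ge\frac cR\,n^{1-24/K}.
\]

Consecutive values of $n=Md$ have a ratio bounded in terms of $K$ and $\Lambda$. For the dimensions in between, we append independent fair bits. This preserves (1) and (2), and changes the last bound by a constant factor. As $24/K<\epsilon$, (3) holds for all large $n$.
\end{proof}

We turn to Theorem \ref{theorem:upper}. Let $X\sim\mu$, let $i_1,\ldots,i_n$ be an independent uniformly random ordering of $[n]$, and let
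\[
Y_j\coloneqq\{(i_1,X_{i_1}),\ldots,(i_j,X_{i_j})\}
\]
be the unordered partial configuration seen after $j$ steps. The sequence $(Y_j)$ is a Markov chain. The next lemma is a form of the theorem of \cite{AL20}. We include a proof which covers arbitrary state spaces.

\begin{lemma}\label{lemma:AL}
Let $\mu$ be $\eta$-spectrally independent, let $k$ be an integer with $\eta<k<n$, and put $m\coloneqq n-k$. For any bounded function $G$ of $Y_m$,
\[
\Var(G)\le n\Big(\frac n{k-\eta}\Big)^\eta\IE\Var(G\mid Y_{m-1}).
\]
\end{lemma}

\begin{proof}
Put $G_j\coloneqq\IE(G\mid Y_j)$ and $v_j\coloneqq\IE(G-G_j)^2$. Fix $j\le m-2$ and condition on $Y_j$. Let $F$ be the set of the $N\coloneqq n-j$ unseen indices. Then $I\coloneqq\{i_{j+1},\ldots,i_m\}$ is a uniformly random subset of $F$ of size $l\coloneqq m-j$, independent of $X$.

Write $G_{j+1}-G_j=\phi_{i_{j+1}}(X_{i_{j+1}})$ and let $q$ be its conditional second moment. Thus $\sum_{i\in F}\IE\phi_i=0$ and $\sum_{i\in F}\IE\phi_i^2=Nq$, and \eqref{eqn:SI} gives $\sum_{i\ne i'}\IE\phi_i\phi_{i'}\le\eta Nq$. Consequently,
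\[
\IE\Big(\sum_{i\in I}\phi_i\Big)^2\le lq\Big(1+\frac{(l-1)\eta}{N-1}\Big).
\]
Given $Y_j$ and $Y_m$, the index $i_{j+1}$ is uniform in $I$. Hence
\[
\IE(G-G_j)\sum_{i\in I}\phi_i=l\IE(G-G_j)(G_{j+1}-G_j)=lq.
\]
We apply the Cauchy--Schwarz inequality and then average over $Y_j$. Since the mean of $q$ is $v_j-v_{j+1}$, this yields
\[
v_j-v_{j+1}\le\frac{v_j}l\Big(1+\frac{(l-1)\eta}{N-1}\Big),\quad\text{that is,}\quad v_{j+1}\ge\frac{l-1}l\Big(1-\frac\eta{N-1}\Big)v_j.
\]
Multiplying these inequalities, we arrive at
\[
v_0\le m\,v_{m-1}\prod_{s=k+1}^{n-1}\Big(1+\frac\eta{s-\eta}\Big)\le n\Big(\frac n{k-\eta}\Big)^\eta v_{m-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:upper}]
Fix a point of the product space, and extend $f$ to partial configurations by taking the missing coordinates from this point. For $s>0$ put $k\coloneqq\lceil s+\eta\rceil$, $m\coloneqq n-k$ and $D\coloneqq n(n/s)^\eta$. If $k<n$, then
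\[
\abs{f(X)-f(Y_m)}\le k,\qquad\abs{f(Y_m)-f(Y_{m-1})}\le1.
\]
Lemma \ref{lemma:AL} gives $\Var(f(Y_m))\le D$, and so $\sqrt{\Var_\mu(f)}\le\sqrt D+k$. The latter bound is trivial for $k\ge n$. For $s=n^{(1+\eta)/(2+\eta)}$ we have $\sqrt D=s$, which proves \eqref{eqn:upper}.

For \eqref{eqn:tail} we may assume $t\le n$. Take $s=t/8$, so that $k\le t/4$. We use the iteration of \cite{AS94}. Let $h\coloneqq f(Y_m)-\IE f(Y_m)$ and $\psi(\lambda)\coloneqq\IE e^{\lambda h}$. If $h'$ is a conditionally independent copy of $h$ given $Y_{m-1}$, then $\abs{h-h'}\le2$, and Lemma \ref{lemma:AL} yields
\[
\psi(\lambda)-\psi(\lambda/2)^2\le D\IE\big(e^{\lambda h/2}-e^{\lambda h'/2}\big)_+^2\le D\lambda^2\psi(\lambda).
\]
For $\lambda=\pm1/(2\sqrt D)$, iterating this gives $\psi(\lambda)\le\prod_{j\ge0}(1-4^{-j-1})^{-2^j}\le2$. Finally, $\abs{f(X)-\IE f(X)}\ge t$ implies $\abs h\ge t-2k\ge t/2$, and \eqref{eqn:tail} follows from Markov's inequality.
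\end{proof}

The proof of Theorem \ref{theorem:lower} needs some preparation. For orthogonal projections $P_i$ onto closed subspaces $H_i$ of a Hilbert space,
\begin{equation}\label{eqn:duality}
\sum_iP_i\preceq\beta\,\Id\quad\Longleftrightarrow\quad\norm[\Big]{\sum_ih_i}^2\le\beta\sum_i\norm{h_i}^2\ \text{ for all }h_i\in H_i,
\end{equation}
as the summation map and its adjoint have the same norm. For a finite family $X=(X_i)$, let $\beta(X)$ be the least constant such that $\Var(\sum_i\phi_i(X_i))\le\beta(X)\sum_i\Var(\phi_i(X_i))$ for all $\phi_i$. By \eqref{eqn:duality}, it is the norm of the operator $\sum_i\IE(\cdot\mid X_i)$ on the space $L_0^2$ of centered functions of $X$.

We will use the standard fact that for independent families $X$ and $X'$
\begin{equation}\label{eqn:tensor}
\beta\big((X_i,X_i')_i\big)\le\max(\beta(X),\beta(X')).
\end{equation}
Indeed, let $T_i$ and $T_i'$ be the two conditional expectations. The operator $\sum_iT_i\otimes T_i'$ leaves $L_0^2\otimes L^2$ and $1\otimes L_0^2$ invariant. It is dominated by $\sum_iT_i\otimes\Id$ on the first space and acts as $\sum_iT_i'$ on the second.

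\begin{lemma}\label{lemma:perturb}
Let $P_i$ be orthogonal projections in a Euclidean space with $\sum_iP_i\preceq\beta\,\Id$. Let $G$ have a density proportional to $\exp(-\abs g^2/2+W(\skal{e,g}))$, where $W$ is smooth and $\abs e^2\sup\abs{W''}\le\delta\le1/2$. Then $\beta((P_iG)_i)\le\beta/(1-\delta)$.
\end{lemma}

\begin{proof}
Put $T_if\coloneqq\IE(f\mid P_iG)$ and $T\coloneqq\sum_iT_i$. If $f$ is $C^1$ with bounded gradient, differentiation under the integral gives
\[
\nabla T_if=P_i\IE(\nabla f\mid P_iG)+\Cov\big(f,W'(\skal{e,G})\mid P_iG\big)P_ie.
\]
The law of $G$ and its conditional laws given $P_iG$ satisfy \eqref{eqn:BL} with $a=1-\delta$. Thus the covariance is bounded in absolute value by
\[
\frac{\abs e\sup\abs{W''}}{1-\delta}\IE(\abs{\nabla f}^2\mid P_iG)^{1/2}.
\]
In particular, $T_if$ is again $C^1$ with bounded gradient. By the triangle inequality and $\sum_i\abs{P_iv}^2\le\beta\abs v^2$,
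\[
\Big(\sum_i\norm{\nabla T_if}_2^2\Big)^{1/2}\le\sqrt\beta\Big(1+\frac\delta{1-\delta}\Big)\norm{\nabla f}_2.
\]
As $\nabla T_if$ lies in the range of $P_i$, \eqref{eqn:duality} yields $\norm{\nabla Tf}_2\le\beta_1\norm{\nabla f}_2$ for $\beta_1\coloneqq\beta/(1-\delta)$.

Now let $f$ also be centered with $\norm f_2=1$. By Jensen's inequality for the spectral measure of the self-adjoint operator $T$, and by \eqref{eqn:BL},
\[
\skal{f,Tf}^{2j}\le\norm{T^jf}_2^2\le2\norm{\nabla T^jf}_2^2\le2\beta_1^{2j}\norm{\nabla f}_2^2.
\]
Letting $j\to\infty$ gives $\skal{f,Tf}\le\beta_1$. Such functions are dense in the unit sphere of $L_0^2$, which finishes the proof.
\end{proof}

The next proposition again uses a hidden parameter $Z$. This time $Z$ is a function of Gaussian components of the coordinates, and it is almost determined by the time its influence on the other components becomes visible.

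\begin{proposition}\label{proposition:transfer}
Let $\beta,\gamma\ge1$ and $\eta>\beta-1$, and let $n$ be sufficiently large in terms of these constants. Let $U=(U_1,\ldots,U_n)$ be a centered, jointly Gaussian family of finite-dimensional vectors, and let $Z$ be a linear function of $U$ with variance $1$. Assume that for every nonempty $F\subseteq[n]$
\begin{enumerate}
\item[(a)] $U$ satisfies \eqref{eqn:SI} for linear functions $\phi_i$, with $\beta$ in place of $1+\eta$,
\item[(b)] $\Var(Z\mid U_{F^c})\le8(\abs F/n)^\gamma$.
\end{enumerate}
Then there is an $\eta$-spectrally independent measure $\mu$ on a product of $n$ Polish spaces with $\Sep(\mu)\ge c(\beta,\gamma,\eta)\,n^{\gamma/(\gamma+1)}/\log n$.
\end{proposition}

\begin{proof}
Here $C$ depends on $\beta$ and $\gamma$ only, and $\delta>0$ is a small constant to be chosen. Set
\[
M\coloneqq\lfloor n^{\gamma/(\gamma+1)}\rfloor,\qquad r\coloneqq e^{-1/M},\qquad\theta(z)\coloneqq\delta\tanh z.
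\]
Let $\nu$ be the law on $\{-1,1\}$ with mean $r$, so that $\nu(-1)\le1/(2M)$. Given $U$, sample $M$ independent rows $(Y_{ia})_{i\le n}$, $a\in[M]$, each with density
\[
\frac{1+\theta(Z)\prod_iy_i}{1+\theta(Z)r^n}
\]
with respect to $\nu^{\otimes n}$. Put $Y_i\coloneqq(Y_{ia})_{a\le M}$ and $X_i\coloneqq(U_i,Y_i)$, and let $\mu$ be the law of $X$.

We first bound $\Sep(\mu)$. Given $Z$, the function $f\coloneqq\sum_a\prod_iY_{ia}$ is a sum of $M$ independent signs with mean $(r^n+\theta(Z))/(1+\theta(Z)r^n)$. We have $r^n\to0$, $\IP(Z\ge1/2)>0.3$ and $\tanh(1/2)>0.4$. So each of the events $\{\pm f\ge\delta M/4\}$ has probability at least $0.3$ for large $n$.

Given $Z$, the entries of $Y_i$ are independent and equal $-1$ with probability at most $1/M$. Hence, outside an event of probability $n/\lceil\log n\rceil!\to0$, every $Y_i$ has at most $\log n$ negative entries. For two configurations $x,x'$ with this property, $\abs{f(x)-f(x')}\le4d_H(x,x')\log n$. It follows that $\Sep(\mu)\ge\delta M/(8\log n)$.

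It remains to check \eqref{eqn:SI}. Fix $F$ with $k\coloneqq\abs F\ge1$. By (b), $v\coloneqq\Var(Z\mid U_{F^c})$ satisfies
\begin{equation}\label{eqn:balance}
v(M+k)r^k\le8\frac{M^{\gamma+1}}{n^\gamma}\Big(\frac kM\Big)^\gamma\Big(1+\frac kM\Big)e^{-k/M}\le C.
\end{equation}
From now on, everything is conditioned on $X_{F^c}$. Put $\sigma_a\coloneqq\prod_{i\notin F}Y_{ia}$.

The law of $U_F$ is its conditional Gaussian law, reweighted by $e^{W(Z)}$ with
\[
W(z)=\sum_{a=1}^M\log\big(1+\theta(z)\sigma_ar^k\big)-M\log\big(1+\theta(z)r^n\big).
\]
We have $\abs{W''}\le C\delta Mr^k$, so that $v\abs{W''}\le C\delta$ by \eqref{eqn:balance}. Represent the conditional Gaussian law as an affine image of a standard Gaussian vector $G$. Then $Z=z_0+\skal{e,G}$ with $\abs e^2=v$. Each $U_i$ generates the same $\sigma$-field as $P_iG$ for an orthogonal projection $P_i$, and $\sum_{i\in F}P_i\preceq\beta\,\Id$ by (a) and \eqref{eqn:duality}. After the reweighting, Lemma \ref{lemma:perturb} gives
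\begin{equation}\label{eqn:betaU}
\beta(U_F)\le\beta(1+C\delta).
\end{equation}

Given $U$, the rows $(Y_{ia})_{i\in F}$ are independent, with densities
\[
\frac{1+\theta(Z)\sigma_a\prod_{i\in F}y_i}{1+\theta(Z)\sigma_ar^k}\in\Big[\frac{1-\delta}{1+\delta},\frac{1+\delta}{1-\delta}\Big]
\]
with respect to $\nu^{\otimes F}$. Comparing variances with those under $\nu^{\otimes F}$ shows that each row has constant $\beta(\cdot)\le1+C\delta$. By \eqref{eqn:tensor}, the same holds for $Y_F$ given $U$. Thus, for square-integrable functions $\phi_i=\phi_i(U_i,Y_i)$,
\begin{equation}\label{eqn:inner}
\IE\Var\Big(\sum_{i\in F}\phi_i\,\Big|\,U\Big)\le(1+C\delta)D_1,\qquad D_1\coloneqq\sum_{i\in F}\IE\Var(\phi_i\mid U).
\end{equation}

Write $\IE(\phi_i\mid U)=h_i(U_i,Z)$, where $h_i(u,z)$ is the mean of $\phi_i(u,Y_i)$ given $Z=z$. The derivative $\partial_zh_i(u,z)$ is the covariance, given $Z=z$, of $\phi_i(u,Y_i)$ and
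\[
\sum_{a=1}^M\partial_z\log\big(1+\theta(z)\sigma_ar^{k-1}Y_{ia}\big).
\]
The summands are independent and bounded by $C\delta r^k$, and each is constant outside an event of probability at most $1/M$. So the sum has variance at most $C\delta^2r^{2k}$, and
\[
\abs{\partial_zh_i(U_i,Z)}^2\le C\delta^2r^{2k}\Var(\phi_i\mid U).
\]
Let $\psi_i\coloneqq\IE(\phi_i\mid U_i)$. Applying \eqref{eqn:BL} to the law of $G$ given $P_iG$ and using \eqref{eqn:balance}, we get
\[
\norm{h_i-\psi_i}_2^2\le2v\IE\abs{\partial_zh_i}^2\le\frac{C\delta^2}k\IE\Var(\phi_i\mid U).
\]
Hence $\norm{\sum_{i\in F}(h_i-\psi_i)}_2\le C\delta\sqrt{D_1}$. Put $D_2\coloneqq\sum_{i\in F}\Var(\psi_i)$. Together with \eqref{eqn:betaU} and \eqref{eqn:inner}, this yields
\begin{align*}
\Var\Big(\sum_{i\in F}\phi_i\Big)&\le(1+C\delta)D_1+\Big(\sqrt{\beta(1+C\delta)D_2}+C\delta\sqrt{D_1}\Big)^2\\
&\le\beta(1+C\delta)(D_1+D_2).
\end{align*}
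Since $D_1+D_2\le\sum_{i\in F}\Var(\phi_i)$, \eqref{eqn:SI} holds once $\delta$ is small enough.
\end{proof}

For the second part of Theorem \ref{theorem:lower} we need Gaussian families with $\gamma>1$ and $\beta$ close to $1$.

\begin{lemma}\label{lemma:Gaussian}
There are absolute constants $\epsilon_0,C>0$ such that for all $0<\epsilon\le\epsilon_0$ and all $n$, conditions (a) and (b) of Proposition \ref{proposition:transfer} can be satisfied with
\[
\beta=1+C\epsilon,\qquad\gamma=1+\frac\epsilon{\log\Lambda},\qquad\text{where }\Lambda\coloneqq\lceil\epsilon^{-2}\rceil.
\]
\end{lemma}

\begin{proof}
Put $J\coloneqq\lfloor\log_\Lambda n\rfloor$ and $\tau_l\coloneqq(1-\epsilon)^l$. For a large integer $p$, let $G_1,\ldots,G_{J+1}$ be independent random matrices, where $G_l$ has size $\Lambda^lp\times np$ and independent centered Gaussian entries of variance $(\Lambda^lp)^{-1}$. On $(\IR^p)^n$ consider the quadratic form
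\[
\mathcal Q(u)\coloneqq\sum_{l=1}^{J+1}(\tau_l-\tau_{l+1})\abs{G_lu}^2+\tau_{J+2}\abs u^2.
\]
We will fix a realization of the matrices and let $U$ have a density proportional to $e^{-\mathcal Q/2}$.

By \cite[Theorem II.13]{DS01}, the singular values of a standard Gaussian $a\times b$ matrix, $a\ge b$, lie in $[\sqrt a-2\sqrt b,\sqrt a+2\sqrt b]$ with probability at least $1-2e^{-b/2}$. Below we always have $b\ge p$, and the number of applications of this bound does not depend on $p$. So for large $p$ there is a realization for which all of them hold.

Let $F\subseteq[n]$, $k\coloneqq\abs F\ge1$ and $j\coloneqq\lfloor\log_\Lambda k\rfloor$. Denote by $E_F$ the subspace of vectors supported on the coordinates in $F$. For $l\ge j+2$ we have $k/\Lambda^l\le\epsilon^2$, so that $\abs{G_lu}\ge(1-2\epsilon)\abs u$ on $E_F$. Hence $\mathcal Q(u)\ge(1-2\epsilon)^2\tau_{j+2}\abs u^2$ on $E_F$. The restriction of $\mathcal Q$ to $E_F$ is the inverse of the conditional covariance, and therefore
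\begin{equation}\label{eqn:covupper}
\Cov(U_F\mid U_{F^c})\preceq(1+C\epsilon)\tau_j^{-1}\Id.
\end{equation}

Next we claim that for every $i\in F$
\begin{equation}\label{eqn:covlower}
\Cov(U_i\mid U_{F^c})\succeq(1-C\epsilon)\tau_j^{-1}\Id.
\end{equation}
The inverse of this covariance is the form $v\mapsto\min\{\mathcal Q(v+y):y\in E_{F\setminus\{i\}}\}$ on $E_{\{i\}}$. So it suffices to find $y$ with $\mathcal Q(v+y)\le(1+C\epsilon)\tau_j\abs v^2$. If $j\le1$ we take $y=0$, since every $G_l$ has norm at most $1+2\epsilon$ on $E_{\{i\}}$.

If $j\ge2$, rescale $G_1,\ldots,G_{j-1}$ to have standard entries and stack them to a matrix $\bar G$. It has $qp$ rows, where $1\le q\le2\Lambda^{j-1}\le2\epsilon^2k$. On $E_{\{i\}}$ its norm is at most $3\sqrt{qp}$. On $E_{F\setminus\{i\}}$ it is surjective, and its $qp$ singular values are at least $\sqrt{(k-1)p}-2\sqrt{qp}\ge\frac12\sqrt{kp}$. Hence there is a linear map $y:E_{\{i\}}\to E_{F\setminus\{i\}}$, depending on $\bar G$ only, with
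\[
\bar G(v+y(v))=0,\qquad\abs{y(v)}\le6\sqrt{q/k}\,\abs v\le9\epsilon\abs v.
\]
The $p$-dimensional space of all vectors $v+y(v)$ is independent of the $G_l$ with $l\ge j$. These matrices therefore have norm at most $1+2\epsilon$ on it. This gives $\mathcal Q(v+y(v))\le(1+C\epsilon)\tau_j\abs v^2$ and proves \eqref{eqn:covlower}.

Condition (a) follows from \eqref{eqn:covupper} and \eqref{eqn:covlower}. For (b), let $U_{i,1}$ be the first entry of $U_i$. By averaging over signs and \eqref{eqn:covlower} with $F=[n]$, some sum $Z_0=\sum_i\pm U_{i,1}$ has variance at least $n/(2\tau_J)$. By \eqref{eqn:covupper}, $\Var(Z_0\mid U_{F^c})\le2k/\tau_j$. Let $Z$ be $Z_0$ normalized to variance $1$. Since $J-j\ge\log_\Lambda(n/k)-1$,
\[
\Var(Z\mid U_{F^c})\le4\frac kn(1-\epsilon)^{J-j}\le8\Big(\frac kn\Big)^{1+\epsilon/\log\Lambda}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:lower}]
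For (1) we use a read-$(m+1)$ family in the sense of \cite{GLSS15}. Take independent standard normal variables $\zeta_T$, indexed by the subsets $T\subseteq[n]$ of size $m+1$, and put
\[
U_i\coloneqq(\zeta_T)_{T\ni i},\qquad Z\coloneqq\binom n{m+1}^{-1/2}\sum_T\zeta_T.
\]
Conditioning on $U_{F^c}$ leaves exactly the variables $\zeta_T$ with $T\subseteq F$ free. Each of them occurs in $m+1$ of the $U_i$, so that (a) holds with $\beta=m+1$ by the Cauchy--Schwarz inequality. Moreover,
\[
\Var(Z\mid U_{F^c})=\binom{\abs F}{m+1}\Big/\binom n{m+1}\le\Big(\frac{\abs F}n\Big)^{m+1}.
\]
It remains to apply Proposition \ref{proposition:transfer} with $\beta=\gamma=m+1$.

For (2), apply Lemma \ref{lemma:Gaussian} with $\epsilon$ a small absolute multiple of $\eta$. Then $\beta<1+\eta$ and $\gamma/(\gamma+1)\ge1/2+2c\eta/\log(1/\eta)$ for an absolute constant $c>0$. For large $n$, the claim follows from Proposition \ref{proposition:transfer}.
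\end{proof}

We close with the proofs of the results of Section \ref{section:Applications}.

\begin{proof}[Proof of Corollaries \ref{corollary:mLSI} and \ref{corollary:convex}]
Let $A,B$ have measure at least $1/4$ and distance $D\ge n^{1-\epsilon}$, and put $f\coloneqq d_H(\cdot,A)$. By the Herbst argument \cite[(1.2)]{SS19}, a $\Gamma\mathrm{-mLSI}(\rho)$ with normalized $\Gamma$ implies \eqref{eqn:subG} for $f$ and for $-f$. Hence both $\IE_\mu f$ and $D-\IE_\mu f$ are at most $\sqrt{2\rho n\log4}$, which gives $D^2\le12\rho n$.

Choosing $\alpha_i=n^{-1/2}$ shows $d_T(\cdot,A)\ge D/\sqrt n$ on $B$. So \eqref{eqn:convex} implies $D^2\le\rho n\log16\le3\rho n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary:Rayleigh}]
As observed in \cite{ES22}, splitting $\theta$ into its positive and negative parts gives
\[
\Var_{\mu_w}\skal{\theta,x}\le2\Var_{\mu_w}\skal{\theta_+,x}+2\Var_{\mu_w}\skal{\theta_-,x}\le2\sum_i\theta_i^2\Var_{\mu_w}(x_i).
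\]
Thus \eqref{eqn:upper} applies with $\eta=1$, and $(2n^{2/3}+2)^2\le16n^{4/3}$.
\end{proof}

\end{document}
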